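\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\Hh}{H_{\mathrm{hor}}}
\newcommand{\PP}{\mathrm{PP}}
\DeclareMathOperator{\WF}{WF}
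\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\title[The Fermionic Signature Operator in the Kerr-Newman Geometry]
{The Fermionic Signature Operator in the \\ Exterior Kerr-Newman Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mass decomposition of the space-time inner product is proved for the charged Dirac equation outside every Kerr-Newman black hole, the extreme ones included. It holds for all square integrable families of solutions. The fermionic signature operator is expressed through two scattering projections. On the complement of its kernel, its spectrum is shown to be purely absolutely continuous, of infinite multiplicity and equal to~$[-1,1]$. The generalized fermionic projector states of Hadamard form are classified. They form a one-parameter family if the black hole does not rotate, and there are none if it rotates.
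\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The fermionic signature operator of Finster and Reintjes~\cite{finite, infinite} is a covariantly defined operator on the solution space of the Dirac equation. Its spectral subspaces single out states of the quantized field without reference to an observer. In this paper we determine this operator, its spectrum and the resulting Hadamard states outside an arbitrary {\em Kerr-Newman black hole}.

To describe the problem, let~$(\H_m, (.|.)_m)$ be the Hilbert space of Dirac solutions of mass~$m$, and let~$\H$ be the space of square integrable families~$\psi=(\psi_m)_{m \in I}$, where~$I \subset (0,\infty)$ is a bounded open interval. One inserts the superpositions~$\p\psi = \int_I \psi_m\,dm$ into the space-time inner product~$\bra .|. \ket$ and tries to represent the result by the scalar products~$(.|.)_m$. Finster and R\"oken~\cite{FR} found that in the exterior Schwarzschild geometry this leads to a {\em mass decomposition}
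\beq \label{md}
\bra \p\psi \,|\, \p\phi \ket = \int_I (\psi_m \,|\, \Sig_m \phi_m)_m\,dm
+ \frac{i}{\pi} \int_I dm \int_I dm'\, \frac{\PP}{m-m'}\, \mathfrak{B}(\psi_m, \phi_{m'}) \:.
\eeq
The first term defines the fermionic signature operator~$\Sig_m$, and the principal value term is caused by the horizon. Their theorem applies to families with finitely many angular modes whose coefficients are smooth, compactly supported and zero near the frequencies~$\omega=\pm m$. They express~$\Sig_m$ through the radial ODE and obtain a Hadamard state from its negative spectral subspace. They also argue that the state given by a generic Borel function~$W(\Sig_m)$ is not Hadamard, and they ask whether special choices of~$W$ are. Finster and Krpoun~\cite{FK} recently extended the mass decomposition and the Hadamard state to the Reissner-Nordstr\"om geometry up to the Cauchy horizon. A similar decomposition occurs in de Sitter space-time~\cite{desitter}. To our knowledge, rotating black holes have not been treated.

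We allow all black hole parameters~$M>0$, $a$, $Q$ with~$a^2+Q^2 \leq M^2$, and any charge~$e$ of the Dirac field. Let~$H_m$ be the Dirac Hamiltonian, $\epsilon$ the sign function, and~$P^\pm_m$ the projection onto the solutions which escape to infinity as~$t \to \pm\infty$. We prove the following.
\begin{itemize}
\item[(i)] The decomposition~\eqref{md} holds for {\em all}~$\psi, \phi \in \H$, with
\beq \label{Sformula}
\Sig_m = \frac{1}{2}\, \epsilon(H_m)\, \big(P^+_m + P^-_m\big) \:.
\eeq
Moreover, $|\bra \p\psi | \p\phi \ket| \leq \|\psi\|\,\|\phi\|$, and the constant one is optimal (Theorem~\ref{thmmd}).
\item[(ii)] The kernel of~$\Sig_m$ consists of the solutions with frequencies in~$[-m,m]$. On its complement, $\Sig_m$ has purely absolutely continuous spectrum~$[-1,1]$ of infinite multiplicity (Theorem~\ref{thmsig}).
\item[(iii)] For a Borel function~$W : [-1,1] \to [0,1]$, the state given by~$W(\Sig_m)$ is Hadamard if and only if~$a=0$ and~$W=\chi_{(-\infty,0)}$ almost everywhere (Theorem~\ref{thmhad}).
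\end{itemize}
Statement~(iii) answers the question of~\cite[Section~6]{FR}. It also shows that the Hadamard property found in~\cite{FR, FK} is destroyed by an arbitrarily slow rotation.

The starting point is that the space-time inner product over a time slab is a difference of two Hilbert transforms in the mass. This gives a bound which is independent of the slab and valid in every globally hyperbolic space-time (Lemma~\ref{lemmaapriori}). It then suffices to follow a dense set of wave packets for large times. The results~(ii) and~(iii) require in addition high-frequency estimates and analytic continuation for the radial ODE.

We use Chandrasekhar's separation of variables~\cite{chandra} in the form given in~\cite{tkerr}. Asymptotic completeness for non-extreme black holes is known from H\"afner and Nicolas~\cite{HN} (massless fields in Kerr) and Daud\'e~\cite{daude} (massive charged fields in Kerr-Newman). For the extreme Kerr metric, the propagator is studied in~\cite{BS}, and bound states were found in~\cite{schmid}. We include a short proof of the scattering results we need, which covers all cases at once. The negative part of~(iii) is in line with the divergence of a Boulware-type state of massless fermions in the ergoregion, observed in~\cite{kermions}, and with the obstruction for thermal states in~\cite{PSV}.

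Section~\ref{secprelim} sets up the Dirac equation and the solutions of the radial ODE. The mass decomposition is proved in Section~\ref{secmd}. Sections~\ref{secsig} and~\ref{secflux} determine the spectra of the signature operator and of the flux operator. The states are classified in Section~\ref{secstates}.

\section{Preliminaries} \label{secprelim}
\subsection{The Dirac Equation in Globally Hyperbolic Space-Times}
Our conventions are those of~\cite{infinite, FR}. Let~$\scrM$ be a four-dimensional globally hyperbolic spin manifold of signature~$(+,-,-,-)$, with spin scalar product~$\Sl .|. \Sr$. The Dirac equation is~$(i\gamma^j \nabla_j - m)\psi_m=0$, where~$\nabla$ may include a real electromagnetic potential. For a spacelike Cauchy surface~$\scrN$ with future-directed normal~$\nu$ we set
\[ (\psi|\phi)_\scrN = 2\pi \int_\scrN \Sl \psi \,|\, \nu_j \gamma^j \phi \Sr\, d\mu_\scrN \:,\qquad
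\bra \psi|\phi \ket = \int_\scrM \Sl \psi|\phi \Sr\, d\mu_\scrM \:. \]
On solutions of equal mass~$m$, the first expression does not depend on~$\scrN$ and is denoted by~$(.|.)_m$. The space~$\H_m$ is the completion of the smooth, spatially compact solutions. The space~$\H=\int_I^\oplus \H_m\,dm$ has the norm~$\|\psi\|^2=\int_I (\psi_m|\psi_m)_m\,dm$. The families with Cauchy data in~$C^\infty_0(\scrN \times I)$ are dense in~$\H$.

\subsection{The Dirac Equation in the Exterior Kerr-Newman Geometry}
With~$\Delta = r^2-2Mr+a^2+Q^2$ and~$U=r^2+a^2\cos^2\vartheta$, the metric is
\[ ds^2 = \frac{\Delta}{U}\,(dt - a\sin^2\vartheta\,d\varphi)^2 - U\Big(\frac{dr^2}{\Delta}+d\vartheta^2\Big)
- \frac{\sin^2\vartheta}{U}\,\big(a\,dt-(r^2+a^2)\,d\varphi\big)^2 , \]
and the potential is~$-Qr\,U^{-1}(dt-a\sin^2\vartheta\,d\varphi)$. Our space-time is the region~$r>r_1:=M+\sqrt{M^2-a^2-Q^2}$. The black hole is {\em extreme} if~$a^2+Q^2=M^2$. We define a radial coordinate~$u \in \R$ and a function~$w$ by
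\[ \frac{du}{dr} = \frac{r^2+a^2}{\Delta}\:,\qquad w = \frac{\sqrt{\Delta}}{r^2+a^2} \:. \]
Since~$\Delta \leq r^2$, we have~$|a|\,w \leq 1/2$.

We take the Dirac equation from~\cite[Section~2]{tkerr}; its derivation only uses~$\Delta>0$. In the Weyl representation, multiply the upper two components of~$\psi$ by~$\Delta^{1/4}(r-ia\cos\vartheta)^{1/2}$ and the lower two by the complex conjugate factor. Group the resulting components as~$\Psi_+=(\Psi_2,\Psi_3)$ and~$\Psi_-=(\Psi_4,\Psi_1)$. Then
\[ \sqrt{\Delta}\,\Big( \partial_r \mp \frac{(r^2+a^2)\,\partial_t + a\,\partial_\varphi - ieQr}{\Delta} \Big)\Psi_\pm
= \big(\A(i\partial_t,m) \mp imr\big)\Psi_\mp \:, \]
where, in terms of the Pauli matrices,
\begin{align*}
\A(\omega,m) &= \A_0 + a\omega\sin\vartheta\;\sigma_1 - am\cos\vartheta\;\sigma_3 \:, \\
\A_0 &= i\sigma_2\Big(\partial_\vartheta+\frac{\cot\vartheta}{2}\Big) + \frac{i\sigma_1}{\sin\vartheta}\,\partial_\varphi \:.
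\end{align*}
The operator~$\A_0$ is the Dirac operator of the round sphere. We regard~$\Psi = e_+\otimes\Psi_+ + e_-\otimes\Psi_-$ as a vector in~$\C^2\otimes\C^2$, where~$e_+, e_-$ is the standard basis. Collecting the time derivatives gives
\beq \label{dirac}
iG\,\partial_t\Psi = \big(\Hh + w\,\sigma_2\otimes\A_0 + mB\big)\Psi =: G H_m \Psi
\eeq
with
\begin{gather*}
G = 1 - aw\sin\vartheta\;\sigma_2\otimes\sigma_1\:,\qquad
B = -w\,\big(r\,\sigma_1\otimes 1 + a\cos\vartheta\;\sigma_2\otimes\sigma_3\big)\:, \\
\Hh = i\,(\sigma_3\otimes 1)\,\partial_u - \frac{ia\,\partial_\varphi+eQr}{r^2+a^2} \:.
\end{gather*}
Note that~$\frac12 \leq G \leq \frac32$ and that~$G \to 1$ as~$u \to \pm\infty$. Let~$\K=L^2(\R\times S^2)^4$, with the standard scalar product~$\la .,. \ra$. The spin scalar product is~$\Sl \psi|\phi \Sr=-\psi^* \big(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\big) \phi$, and the volume density is~$U\sin\vartheta$. This gives
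\beq \label{products}
(\psi|\phi)_{\{t\}} = 2\pi\,\la \Psi(t), G\,\Phi(t)\ra\:,\qquad
\bra \psi|\phi \ket = \int \la \Psi(t), B\,\Phi(t)\ra\,dt \:.
\eeq
We identify~$\H_m$ with~$\K$ through the data at~$t=0$. The Cauchy evolution is unitary and preserves~$C^\infty_0$. Hence~$H_m$ is essentially self-adjoint on~$C^\infty_0$ (see~\cite{chernoff}), and every weak solution of~\eqref{dirac} in~$C^1(\R,\K)$ equals~$e^{-itH_m}\Psi(0)$. The operator~$\Hh$ is self-adjoint for~$\la .,. \ra$ and does not depend on the mass.

\subsection{Separation of Variables}
On functions proportional to~$e^{-ik\varphi}$ with~$k \in \Z+\frac12$, the operator~$\A_0$ has the eigenvalues~$\pm(|k|+\frac12+j)$, $j=0,1,\ldots$. Its bounded perturbation~$\A(\omega,m)$ also has discrete and simple spectrum there~\cite[Appendix]{tkerr}. By perturbation theory, the eigenvalues~$\lambda_{kn}(\omega,m)$, $n \in \Z$, are real analytic and satisfy
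\beq \label{lambda}
|\lambda_{kn}(\omega,m)-\lambda_{kn}(0,0)| \leq |a|\,(|\omega|+m) \:.
\eeq
We choose orthonormal eigenfunctions~$Y^\omega_{kn} \in L^2(S^2)^2$ which are smooth in~$(\omega,m)$. The function~$e^{-i\omega t}X(u)\otimes Y^\omega_{kn}$ solves~\eqref{dirac} if and only if
\beq \label{radial}
X' = \big( -i(\omega-V_k)\,\sigma_3 + \lambda w\,\sigma_1 + mrw\,\sigma_2 \big) X \:,\qquad
V_k := -\frac{ka+eQr}{r^2+a^2}\:,
\eeq
with~$\lambda=\lambda_{kn}(\omega,m)$. We write~$\omega_k$ for the value of~$V_k$ at~$r=r_1$. For real parameters, the {\em current}~$X^*\sigma_3\tilde X$ of two solutions is independent of~$u$.

\subsection{Fundamental Matrices and their Asymptotics}
We set~$\Theta_0=\omega u-\int_0^u V_k$ and~$\beta_0=2M\omega+eQ$. For~$|\omega|>m$ we also set
\begin{gather*}
\kappa=\epsilon(\omega)\sqrt{\omega^2-m^2}\:,\qquad \beta_\infty=\frac{\omega\beta_0-m^2M}{\kappa}\:,\qquad
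\Theta_\infty=\kappa r+\beta_\infty\log r\:, \\
A=\exp\Big(\frac{\sigma_1}{4}\,\log\frac{\omega-m}{\omega+m}\Big) \:.
\end{gather*}

\begin{Lemma} \label{lemmajost}
Let~$\omega,\lambda \in \R$ and~$m>0$.
\begin{itemize}
\item[(i)] Unless the black hole is extreme and~$\omega=\omega_k$, equation~\eqref{radial} has a fundamental matrix~$F_0=Z_0\,e^{-i\Theta_0\sigma_3}$ with~$Z_0=1+O(1/|u|)$ as~$u \to -\infty$.
\item[(ii)] If~$|\omega|>m$, it has a fundamental matrix~$F_\infty=Z_\infty\,e^{-i\Theta_\infty\sigma_3}$ with~$Z_\infty=A+O(1/u)$ as~$u \to \infty$.
\item[(iii)] If~$|\omega|<m$, the solutions which are bounded as~$u\to\infty$ are the multiples of one exponentially decaying solution.
\end{itemize}
These solutions are real analytic in~$(\omega,\lambda,m)$, and the estimates are locally uniform. If~$k,m$ are fixed, $\lambda/\omega$ stays bounded and~$|\omega|\to\infty$, then~$Z_0, \partial_\omega Z_0$ stay bounded at~$u=-\omega^2$, and~$Z_\infty, \partial_\omega Z_\infty$ stay bounded at~$u=\omega^2$.
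\end{Lemma}
\begin{proof}
We recall the classical construction at an irregular singular point (cf.~\cite{wasow}), because we shall also use it in the complex domain. Let~$\mathcal{M}(x)$ be a trace-free $2\times2$-matrix which is holomorphic at~$x=\infty$ and in some parameters. Suppose that its eigenvalues are~$\pm(\alpha+\beta/x+O(x^{-2}))$ with~$\alpha\neq0$, and let~$v$ be a holomorphic eigenvector of~$\mathcal{M}(\infty)$ for~$-\alpha$. We claim that~$dX/dx=\mathcal{M}X$ has exactly one solution with
\beq \label{sector}
X = e^{-\alpha x}\,x^{-\beta}\,\big(v+O(1/x)\big) \qquad \text{as $x\to\infty$ with $|\arg(\alpha x)| \leq 2\pi/3$}\:,
\eeq
and that this solution is holomorphic in the parameters. Here~$x$ and~$\alpha$ are taken on the Riemann surface of the logarithm.

Let~$D(x)$ diagonalize~$\mathcal{M}(x)$ holomorphically near infinity, with~$D(\infty)e_+=v$. Substituting~$X=e^{-\alpha x}x^{-\beta}DZ$ gives
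\[ \frac{dZ}{dx}=\diag\big(0,\,2\alpha+2\beta/x\big)\,Z+\mathcal{E}Z \qquad\text{with}\qquad \|\mathcal{E}(x)\|\leq c\,|x|^{-2}\:. \]
Let~$\theta$ be the value of~$\bar\alpha/|\alpha|$ at a reference parameter. In the sector of all~$x$ with~$|\arg(x/\theta-x_0)|<3\pi/4$ we solve
\[ Z(x)=e_+-\int_x^{x+\theta\infty}\diag\Big(1,\;e^{-2\int_x^y(\alpha+\beta/s)\,ds}\Big)\,\mathcal{E}(y)\,Z(y)\,dy \:. \]
If~$x_0$ is a large multiple of~$1+c+|\beta/\alpha|$, then for nearby parameters the exponential has modulus at most one, and the integral is bounded by a constant times~$c\,|x|^{-1}\sup|Z|$. Iteration therefore converges uniformly and yields~\eqref{sector}. This solution decays along~$\arg(\alpha x)=0$. As Wronskians are constant, every independent solution is unbounded there, which gives uniqueness.

Statements~(ii) and~(iii) follow with~$x=r$. In~(ii) we take~$(\alpha,\beta)=\pm i(\kappa,\beta_\infty)$ and~$v=Ae_\pm$, and in~(iii) we take~$\alpha=\sqrt{m^2-\omega^2}$. In the extreme case, with~$y=r-M$ and~$\kappa_0=(M^2+a^2)(\omega-\omega_k)$, equation~\eqref{radial} reads
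\beq \label{extreme}
\frac{dX}{dy}=\Big( -i\Big(\omega+\frac{\beta_0}{y}+\frac{\kappa_0}{y^2}\Big)\sigma_3+\frac{\lambda\sigma_1+mM\sigma_2}{y}+m\sigma_2\Big)X \:,
\eeq
and~$\Theta_0=\omega y+\beta_0\log y-\kappa_0/y+\text{const}$. Thus~(i) follows with~$x=1/y$.

In the non-extreme case, $w\leq Ce^{du}$ for~$u\leq0$ and some~$d>0$. We obtain the first column of~$Z_0$ by iterating
\[ Z(u)=e_++\int_{-\infty}^u\diag\big(1,\,e^{2i(\Theta_0(u)-\Theta_0(s))}\big)\,\big(w\,(\lambda\sigma_1+mr\sigma_2)\,Z\big)(s)\,ds \:, \]
and the second column likewise. For~$|\mathrm{Im}\,\omega|\leq d/4$, the integral operator on~$(-\infty,u]$ has norm at most~$C(|\lambda|+|m|)e^{du}$.

In the regime of the last assertion, $\mathcal{M}/\omega$ is diagonalized with uniform bounds in a fixed neighborhood of~$x=\infty$. Hence~$c=O(|\omega|)$ and~$\beta/\alpha=O(1)$. All iterations then give uniform bounds for~$|u|\geq\omega^2$, on a complex disc of fixed radius around~$\omega$. Cauchy's estimate bounds the derivatives.
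\end{proof}

We write a bounded solution as~$X=F_0f_0=F_\infty f_\infty$, with the convention~$f_\infty=0$ if~$|\omega|<m$. The components of these vectors are~$f_0^\pm$ and~$f_\infty^\pm$. Since~$A^*\sigma_3A=\sigma_3$, current conservation gives
\beq \label{current}
f_0^*\,\sigma_3\,g_0=f_\infty^*\,\sigma_3\,g_\infty
\eeq
for two bounded solutions with coefficients~$f$ and~$g$. For~$|\omega|>m$, the transfer matrix~$T:=F_\infty^{-1}F_0$ thus lies in~$\mathrm{SU}(1,1)$. The {\em reflection coefficient}~$R:=T_{21}/T_{11}$ satisfies~$|R|^2+|T_{11}|^{-2}=1$ and
\beq \label{RT}
f_\infty^-=R\,f_\infty^++\frac{f_0^-}{T_{11}}\:,\qquad
|Te_+|^2=\frac{1+|R|^2}{1-|R|^2}\:,\qquad \|T\|^2=\frac{1+|R|}{1-|R|}\:.
\eeq
By~\eqref{current}, the bounded solutions are parametrized bijectively by their {\em incoming data}~$(f_0^-,f_\infty^+)$, and also by their {\em outgoing data}~$(f_0^+,f_\infty^-)$. For~$\lambda=\lambda_{kn}(\omega,m)$ we write~$R=R_{kn}(\omega)$.

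\section{Derivation of the Mass Decomposition} \label{secmd}
\subsection{Integral Representation of the Scalar Product}
A frequency is called {\em regular} if it differs from~$\pm m$ and, in the extreme case, from~$\omega_k$.

\begin{Def}
A {\em wave packet} in the mode~$(k,n)$ is a function
\beq \label{packet}
\Psi(t)=\int e^{-i\omega t}\,X^\omega(u)\otimes Y^\omega_{kn}\,d\omega \:,
\eeq
where~$X^\omega$ is a bounded solution of~\eqref{radial} with~$\lambda=\lambda_{kn}(\omega,m)$ which is smooth in~$\omega$ and vanishes outside a compact set of regular frequencies. In a {\em family of wave packets}, $X^\omega$ is smooth in~$(\omega,m)$ and vanishes outside a compact set of pairs with~$m\in I$ and~$\omega$ regular.
\end{Def}

The leading terms of~\eqref{packet} at the two ends are
\begin{align*}
\Psi_0^\pm(t)&=\int e^{-i\omega t\mp i\Theta_0}\,f_0^\pm\;e_\pm\otimes Y^\omega_{kn}\,d\omega = e^{-it\Hh}\,\Psi^\pm_0(0)\:, \\
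\Psi_\infty^\pm(t)&=\chi_{\{u>0\}}\int e^{-i\omega t\mp i\Theta_\infty}\,f_\infty^\pm\;Ae_\pm\otimes Y^\omega_{kn}\,d\omega \:.
\end{align*}

\begin{Lemma} \label{lemmaasy}
A wave packet lies in~$C^1(\R,\K)$, and
\beq \label{asy}
\Psi(t)=\Psi_0^\pm(t)+\Psi_\infty^\mp(t)+o(1)\qquad\text{in~$\K$ as~$t\to\pm\infty$}\:.
\eeq
Up to errors~$o(1)$, the two terms are supported in~$u<-|t|/C$ and~$u>|t|/C$, respectively. For families, the same holds in~$L^2(I,\K)$. The lemma remains true if~$X^\omega$ is smooth and solves~\eqref{radial} only outside a fixed compact $u$-interval.
\end{Lemma}
\begin{proof}
The errors in Lemma~\ref{lemmajost} are square integrable in~$u$. Hence the difference~$\Psi-\sum_\pm(\chi_{\{u<0\}}\Psi_0^\pm+\Psi^\pm_\infty)$ is the Fourier transform of a bounded $\K$-valued function of compact support. It tends to zero by the Riemann-Lebesgue lemma. The $\omega$-derivatives of the phases in~$\Psi_0^\pm$ and~$\Psi_\infty^\pm$ are~$-t\mp u$ and~$-t\mp r\omega/\kappa+O(\log r)$, where~$\omega/\kappa>0$. By repeated integration by parts, $\Psi_0^\pm$ decays rapidly outside any conic neighborhood of the line~$u=\mp t$, and~$\Psi_\infty^\pm$ decays rapidly outside a cone~$r/C\leq\mp t\leq Cr$. This proves the asymptotics and shows that~$\Psi(t)$ is locally bounded in~$\K$. All time derivatives of~$\Psi$ are again of the form~\eqref{packet}, so~$\Psi\in C^1(\R,\K)$. For families, all estimates are uniform in~$m$.
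\end{proof}

Let~$\H_m^{\mathrm b}$ be the closed span of the eigenvectors of~$H_m$.

\begin{Lemma} \label{lemmarep}
An eigenvector in the mode~$k$ can exist only in the extreme case, and only with the eigenvalue~$\omega_k\in[-m,m]$. The wave packets span a dense subspace of~$(\H_m^{\mathrm b})^\perp$. On this subspace, for either choice of signs,
\beq \label{rep}
(\Psi|\Phi)_m=4\pi^2\sum_{k,n}\int\Big(\overline{f_0^\pm}\,g_0^\pm+\overline{f_\infty^\mp}\,g_\infty^\mp\Big)\,d\omega\:,
\eeq
where~$f$ and~$g$ are the coefficients of~$\Psi$ and~$\Phi$.
\end{Lemma}
\begin{proof}
The angular components of an eigenvector are square integrable solutions of~\eqref{radial}. They vanish whenever~$F_0$ or~$F_\infty$ exists, which proves the first claim. A wave packet tends weakly to zero as~$t\to\infty$, so it is orthogonal to all eigenvectors.

We evaluate the conserved scalar product using~\eqref{asy}. By Plancherel's theorem in~$u$,
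\[ (\Psi|\Phi)_m=4\pi^2\sum_{k,n}\int\overline{f_0^\pm}\,g_0^\pm\,d\omega+q^\pm\:,\qquad
q^\pm:=\lim_{t\to\pm\infty}2\pi\,\la\Psi_\infty^\mp(t),\Phi_\infty^\mp(t)\ra\:. \]
Subtracting these two identities and using~\eqref{current}, we get
\[ q^+-4\pi^2\sum_{k,n}\int\overline{f_\infty^-}\,g_\infty^-\,d\omega=q^--4\pi^2\sum_{k,n}\int\overline{f_\infty^+}\,g_\infty^+\,d\omega\:. \]
The left side depends only on~$f_\infty^-,g_\infty^-$, and the right side only on~$f_\infty^+,g_\infty^+$. These coefficients can be prescribed independently. Hence both sides vanish, proving~\eqref{rep}.

For the density, let~$\Phi(t)$ be a solution in the mode~$k$ which is orthogonal to all wave packets. Let~$\xi\in C_0^\infty(\R,\C^2)$, and let~$h$ be a test function supported at regular frequencies. By variation of constants, the equation
\[ \big(\omega-V_k-i\sigma_3\partial_u-\lambda_{kn}w\,\sigma_2+mrw\,\sigma_1\big)X^\omega=h(\omega)\,\xi \]
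has a bounded solution with zero outgoing data and one with zero incoming data. Indeed, in either case the homogeneous problem has only the trivial solution. Let~$\Psi_{\mathrm{adv}}$ and~$\Psi_{\mathrm{ret}}$ be the corresponding integrals~\eqref{packet}. Both satisfy
\[ G\,(i\partial_t-H_m)\Psi=F\:,\qquad F(t):=\int e^{-i\omega t}\,h(\omega)\;\xi\otimes Y^\omega_{kn}\,d\omega\:. \]
By Lemma~\ref{lemmaasy}, they tend to zero as~$t\to\infty$ and~$t\to-\infty$, respectively. Their difference is a wave packet. Thus~$\la\Phi,G\Psi_{\mathrm{adv}}\ra=\la\Phi,G\Psi_{\mathrm{ret}}\ra$ tends to zero in both time directions. The derivative of this function is~$-i\la\Phi,F\ra$, so
\beq \label{orth}
\int\la\Phi(t),F(t)\ra\,dt=0\:.
\eeq

Now let~$\eta\in L^2(S^2)^2$ belong to the mode~$k$, and let~$\zeta\in C_0^\infty(\R)$ with~$\zeta(0)=1$. Taking a finite sum over~$n$, we may replace~$Y^\omega_{kn}$ in~\eqref{orth} by~$\zeta(\A(\omega,m)/N)\,\eta$. Writing~$\zeta$ as a Fourier integral, Duhamel's formula gives~$\|\partial_\omega\zeta(\A/N)\|\leq C/N$. Therefore~$h\,\zeta(\A/N)\eta\to h\eta$ in~$H^1(d\omega)$ as~$N\to\infty$, and the Fourier transforms converge in~$L^1(dt)$. In the limit, \eqref{orth} becomes~$\la\bar h(H_m)\Phi(0),\xi\otimes\eta\ra=0$. Hence the spectral measure of~$\Phi$ is carried by the finitely many non-regular frequencies, and~$\Phi\in\H_m^{\mathrm b}$.
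\end{proof}

Up to the factor~$2\pi$, the incoming data thus define a unitary map
\beq \label{inrep}
(\H_m^{\mathrm b})^\perp\;\longrightarrow\;\bigoplus_{k,n}\Big(L^2(\R)\oplus L^2(\R\setminus[-m,m])\Big)\:,
\eeq
which turns~$H_m$ into multiplication by~$\omega$. The same is true of the outgoing data. The two lemmas also show that the strong limits
\[ P_m^\pm:=\slim_{t\to\pm\infty}e^{itH_m}\chi_{\{u>\sqrt{|t|}\}}\,e^{-itH_m}\:,\qquad
\Omega_m^\pm:=\slim_{t\to\pm\infty}e^{it\Hh}\chi_{\{u<-\sqrt{|t|}\}}\,e^{-itH_m} \]
exist and vanish on~$\H_m^{\mathrm b}$. On wave packets, $\Omega^\pm_m\Psi=\Psi_0^\pm(0)$ is the part of the wave which crosses the future or past horizon. The operator~$P^\pm_m$ is the orthogonal projection which keeps~$f_\infty^\mp$ and replaces~$f_0^\pm$ by zero. It commutes with~$H_m$.

\subsection{Mass Decomposition of the Space-Time Inner Product}
The matrix~$B$ is bounded. Therefore, for all~$\psi,\phi\in\H$, the integral of~$\Sl\p\psi|\p\phi\Sr$ over a slab~$t_-<t<t_+$ converges absolutely. We define~$\bra\p\psi|\p\phi\ket$ as its limit when~$t_\pm\to\pm\infty$ independently. This is the Lebesgue integral over~$\scrM$ whenever the latter exists.

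\begin{Thm} \label{thmmd} {\bf (mass decomposition)}
Let~$a^2+Q^2\leq M^2$ and~$e\in\R$. For all~$\psi,\phi\in\H$, the limit~$\bra\p\psi|\p\phi\ket$ exists and is given by~\eqref{md}, where~$\Sig_m$ is the operator~\eqref{Sformula} and
\beq \label{Bformula}
\mathfrak{B}(\psi_m,\phi_{m'})=\pi\,\la\Omega_m^-\psi_m,\Omega_{m'}^-\phi_{m'}\ra-\pi\,\la\Omega_m^+\psi_m,\Omega_{m'}^+\phi_{m'}\ra\:.
\eeq
Moreover, $|\bra\p\psi|\p\phi\ket|\leq\|\psi\|\,\|\phi\|$, and the constant one cannot be lowered.
\end{Thm}

We prepare the proof with two lemmas. Extend all families by zero to~$m\in\R$, and introduce the Hilbert transform
\[ (J\phi)_m:=\frac{1}{i\pi}\int\frac{\PP}{m-m'}\,\phi_{m'}\,dm'\:. \]
It multiplies the Fourier transform~$\int e^{im\tau}\phi_m\,dm$ by~$\epsilon(\tau)$. In particular, on $L^2$-functions with values in a Hilbert space, the principal value converges in norm and~$J$ is unitary.

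\begin{Lemma} \label{lemmaapriori}
In any globally hyperbolic space-time, let~$\mathscr{U}$ be the region between a spacelike Cauchy surface~$\scrN_-$ and a later one~$\scrN_+$. For families with Cauchy data in~$C_0^\infty(\scrN_-\times I)$,
\beq \label{apriori}
\int_{\mathscr{U}}\Sl\p\psi|\p\phi\Sr\,d\mu_\scrM=\frac12\int_I\Big(\big(\psi_m\big|(J\phi)_m\big)_{\scrN_+}-\big(\psi_m\big|(J\phi)_m\big)_{\scrN_-}\Big)\,dm\:.
\eeq
The modulus of this expression is at most~$\|\psi\|\,\|\phi\|$.
\end{Lemma}
\begin{proof}
The Dirac equation gives~$\nabla_j\Sl\psi_m|\gamma^j\phi_{m'}\Sr=i(m-m')\,\Sl\psi_m|\phi_{m'}\Sr$. By the divergence theorem,
\[ 2\pi i\,(m-m')\int_{\mathscr{U}}\Sl\psi_m|\phi_{m'}\Sr\,d\mu_\scrM=(\psi_m|\phi_{m'})_{\scrN_+}-(\psi_m|\phi_{m'})_{\scrN_-}\:. \]
Divide by~$2\pi i(m-m')$, integrate over~$|m-m'|>\varepsilon$ and let~$\varepsilon\searrow0$. The bound holds because~$J$ is unitary and the norm of~$\H$ can be computed on either surface.
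\end{proof}

The next lemma expresses that~$\tau$ is the proper time, which runs off to infinity along an escaping particle.

\begin{Lemma} \label{lemmaJ}
Let~$\Phi$ be a family of wave packets whose frequencies have a fixed sign~$s$. Then~$(J\mp s)\,\Phi_\infty^\mp(t)\to0$ in~$L^2(\R,\K)$ as~$t\to\pm\infty$.
\end{Lemma}
\begin{proof}
The Fourier transform of~$\Phi_\infty^\mp$ in the mass is an integral over~$(\omega,m)$ with a smooth amplitude of compact support and the phase~$-\omega t+m\tau\pm\Theta_\infty$. Up to a term~$O(\log r)$, the gradient of the phase is
\[ \Big(-t\pm\frac{r\omega}{\kappa}\,,\;\tau\mp\frac{rm}{\kappa}\Big)\:. \]
If this vector vanishes and~$(t,r,\tau)\neq0$, then~$t\neq0$ and~$\tau=tm/\omega$, so that~$st\tau>0$. By compactness, its length on the set~$st\tau\leq0$ is at least a constant times~$|t|+r+|\tau|$. All higher derivatives of the phase are~$O(|t|+r+|\tau|)$. Integration by parts shows that the integral decays rapidly in~$(t,r,\tau)$ on this set. On the complement, $\epsilon(\tau)=\pm s$.
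\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmd}]
For a fixed slab, both sides of~\eqref{apriori} are continuous on~$\H\times\H$. For all~$\psi,\phi\in\H$, the integral over the slab therefore equals~$j(t_+)-j(t_-)$, where
\[ j(t):=\pi\int_I\big\la\Psi_m(t),\,G\,(J\Phi(t))_m\big\ra\,dm\:,\qquad|j(t)|\leq\frac12\,\|\psi\|\,\|\phi\|\:. \]
The right side of~\eqref{md} is also a bounded form on~$\H$. It suffices to prove convergence on a total subset of~$\H$.

Such a subset is formed by the families of wave packets together with the {\em bound families}, which by definition lie in one mode~$k$ and satisfy~$\psi_m\in\H_m^{\mathrm b}$ for almost all~$m$. To see this, use~\eqref{inrep} to choose countably many families of wave packets whose members are total in~$(\H_m^{\mathrm b})^\perp$ for every~$m$. They may be multiplied by test functions in~$m$. Hence a vector orthogonal to all families of wave packets lies in~$\H_m^{\mathrm b}$ for almost all~$m$.

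A bound family evolves with the phase~$e^{-i\omega_kt}$, which does not depend on~$m$. If both families are bound, $j$ is thus constant. If exactly one is bound, then~$j(t)\to0$, because the other tends weakly to zero. In both cases the two sides of~\eqref{md} vanish.

For two families of wave packets we insert~\eqref{asy}. The operator~$J$ commutes with multiplication by functions of~$u$. Therefore the mixed terms tend to zero, and~$G$ may be replaced by one. Since~$\Hh$ is independent of~$m$, the operator~$J$ also commutes with~$e^{-it\Hh}$, so the horizon term is constant in time. For the term at infinity we split~$\phi$ according to the sign of~$\omega$, apply Lemma~\ref{lemmaJ}, and use that~$\Phi^\mp_\infty(t)=e^{-itH_m}P^\pm_m\phi_m+o(1)$. The result is
\begin{align*}
\lim_{t\to\pm\infty}j(t)=&\pm\frac12\int_I\big(\psi_m\,\big|\,\epsilon(H_m)P_m^\pm\phi_m\big)_m\,dm \\
&-i\int_Idm\int_Idm'\,\frac{\PP}{m-m'}\,\la\Omega_m^\pm\psi_m,\Omega_{m'}^\pm\phi_{m'}\ra\:.
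\end{align*}
The difference of the two limits is~\eqref{md}.

Finally, $e^{-ims}Je^{ims}\to\mp1$ strongly as~$s\to\pm\infty$. Hence
\beq \label{shift}
\lim_{s\to\pm\infty}\bra\p(e^{ims}\psi)\,|\,\p(e^{ims}\phi)\ket=\int_I\Big((\psi_m|\Sig_m\phi_m)_m\pm\mathfrak{B}(\psi_m,\phi_m)\Big)\,dm\:.
\eeq
Averaging over the two signs shows that the best constant is at least the essential supremum of~$\|\Sig_m\|$. This norm equals one by Theorem~\ref{thmsig} below, whose proof only uses formula~\eqref{Sformula}.
\end{proof}

\subsection{Interpretation of the Mass Decomposition}
By~\eqref{shift}, the space-time inner product alone determines~$\Sig_m$ for almost all~$m$. Formula~\eqref{Sformula} says that each of the two time directions contributes~$\epsilon(\omega)/2$ if the particle has an infinite proper time at its disposal. A particle which reaches the horizon does so in finite proper time, and it contributes to the principal value term instead.

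The theorem extends at once through the event horizon of a non-extreme black hole up to the Cauchy horizon~$r=r_0:=2M-r_1$, which is the region considered in~\cite{FK} for~$a=0$. The level sets of~$r$ are Cauchy surfaces of the block~$r_0<r<r_1$. Their lapse is~$\sqrt{U/|\Delta|}\leq\sqrt{(r^2+a^2)/|\Delta|}$, and this bound is integrable in~$r$. So the integral~$\bra\psi_m|\phi_{m'}\ket_{\mathrm{int}}$ over the block converges absolutely and is bounded by a constant times the norms of the two solutions on a level set. For families with square integrable norms in both blocks, the interior merely adds~$-i\pi(m-m')\bra\psi_m|\phi_{m'}\ket_{\mathrm{int}}$ to~$\mathfrak{B}$. The first term of~\eqref{md} and the diagonal of~$\mathfrak{B}$ are unchanged.

\section{The Fermionic Signature Operator} \label{secsig}
From now on the mass~$m>0$ is fixed.

\begin{Thm} \label{thmsig}
The kernel of~$\Sig_m$ is the image of~$\chi_{[-m,m]}(H_m)$. For~$|\omega|>m$, the operator acts in the representation~\eqref{inrep} by $2\times2$-matrices with the eigenvalues
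\beq \label{mu}
\mu^{kn}_\pm(\omega)=\frac{\epsilon(\omega)}{2}\,\big(1\pm|R_{kn}(\omega)|\big)\:.
\eeq
On the complement of its kernel, $\Sig_m$ is unitarily equivalent to multiplication by the variable in~$L^2((-1,1),\ell^2)$. In particular, its spectrum is~$[-1,1]$, and zero is its only eigenvalue.
\end{Thm}

In the Schwarzschild case, the eigenvalues stated in~\cite{FR} are twice those in~\eqref{mu}. The difference comes from a factor two inserted there in the angular integration of the space-time inner product; it is absent here because~$|X\otimes Y|=|X|\,|Y|$. With~\eqref{Sformula}, a totally reflected wave has the eigenvalue~$\epsilon(\omega)$, as in Minkowski space. This rescaling does not change the family of states~$W(\Sig_m)$.

To prove the theorem, we must show that~$|R|$ sweeps out the interval~$(0,1)$ and is nowhere locally constant. Where~$\omega\neq V_k$, we write~\eqref{radial} as
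\[ X'=-i(\omega-V_k)\,\sigma_3NX\:,\qquad N:=1-z_1\sigma_2+z_2\sigma_1\:,\qquad z:=\frac{(\lambda w,\,mrw)}{\omega-V_k}\:. \]
Then~$(X^*NX)'=X^*N'X$, and~$N$ has the eigenvalues~$1\pm|z|$. On any interval where~$|z|\leq1/2$, Gr\"onwall's inequality gives
\beq \label{adiabatic}
|X(u)|^2\leq3\,\exp\Big(2\int|z'|\Big)\,|X(\tilde u)|^2\qquad\text{for all~$u,\tilde u$ in the interval}\:.
\eeq

We need two facts on the coefficients. First, $w$, $rw$ and~$V_k$ are bounded, and their first two derivatives are integrable and tend to zero at both ends. Second, $w$ has exactly one critical point~$u_*$, a non-degenerate maximum, whose value we call~$w_*$. Indeed, $w'$ is a positive multiple of
\[ -r^3+3Mr^2-(a^2+2Q^2)\,r-Ma^2\:, \]
and this cubic is strictly concave for~$r>M$, positive just to the right of~$r_1$, and negative for large~$r$.

\begin{Lemma} \label{lemmahigh}
Fix~$k$ and set~$\ell=w_*|\lambda/\omega|$. There are constants~$C,L>0$ such that the following holds for~$|\omega|\geq C$ and~$\ell\leq4$.
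\begin{itemize}
\item[(i)] If~$\ell\leq3/4$, then~$|R|^2\leq C/|\omega|$.
\item[(ii)] If~$\ell\geq2$, then~$1-|R|\leq e^{-|\omega|/C}$.
\item[(iii)] At fixed~$\lambda$, we have~$\|\partial_\omega T\|\leq|\omega|^C\,\|T\|^2$. Moreover, every solution satisfies~$|X(-L)|\geq|f_0|/C$.
\end{itemize}
\end{Lemma}
\begin{proof}
In case~(i) we have~$|z|\leq4/5$ for large~$|\omega|$. Set
\[ \Xi=\frac{\sigma_3N}{\sqrt{1-|z|^2}}\:,\qquad\nu=(\omega-V_k)\sqrt{1-|z|^2}\:,\qquad K=\frac{\Xi\,\Xi'}{2i\nu}\:. \]
Then~$X'=-i\nu\,\Xi X$ and~$\Xi^2=1$. Thus~$\Xi$ anticommutes with~$\Xi'$, and~$i\nu[\Xi,K]=\Xi'$. The real quantity~$E=X^*\sigma_3(\Xi-K)X$ therefore satisfies~$E'=-X^*\sigma_3K'X$. Both~$\sup\|K\|$ and~$\int\|K'\|$ are~$O(1/|\omega|)$. Hence~$E$ is comparable to~$|X|^2$ and changes only by a factor~$1+O(1/|\omega|)$. The matrix~$K$ tends to zero at both ends, while~$\Xi(-\infty)=\sigma_3$ and~$\Xi(\infty)A=A\sigma_3$. So the limits of~$E$ are~$|f_0|^2$ and~$|f_\infty|^2$. Choosing~$f_0=e_+$ and using~\eqref{RT} gives~(i).

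For the other claims, choose~$L$ such that~$w\leq w_*/10$ for~$|u|\geq L$. By~\eqref{adiabatic}, $|X|$ is uniformly comparable to~$|f_0|$ for~$u\leq-L$, and to~$|f_\infty|$ for~$u\geq L$. Next put
\[ \delta=\frac{1+\sup|V_k|}{|\omega|}\:,\qquad\hat N=1+2\delta-\frac{\lambda w}{\omega}\,\sigma_2\:,\qquad d=1+2\delta-\frac{\ell w}{w_*}\:, \]
so that~$d$ is the smaller eigenvalue of~$\hat N$. Let~$[u_1,u_2]\subset(-L,L)$ be the interval~$\{d\leq\delta\}$; if this set is empty, let~$u_1=u_2=u_*$. On each of the intervals~$[-L,u_1]$ and~$[u_2,L]$, the function~$d$ is monotone and
\[ d(u)\geq c\,\big(\delta+\mathrm{dist}(u,[u_1,u_2])^2\big)\:. \]
This is trivial for~$\ell\leq1/2$, and otherwise it follows from~$|w'(u)|\geq c\,|u-u_*|$. Since~$X'=(-i\omega\sigma_3\hat N+O(1))X$, the quantity~$\hat E=X^*\hat NX$ satisfies on these intervals
\[ |\hat E'|\leq|d'|\,|X|^2+C\,|\hat NX|\,|X|\leq\Big(\frac{|d'|}{d}+\frac{C}{\sqrt d}\Big)\hat E\:. \]
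The integral of the bracket is~$O(\log|\omega|)$. We conclude that
\beq \label{poly}
|\omega|^{-C}\,|f_0|\leq|X(u)|\leq|\omega|^C\,|f_0|\qquad\text{for~$u\leq u_1$}\:,
\eeq
and that the same holds with~$f_\infty$ for~$u\geq u_2$.

On~$(u_1,u_2)$ we have~$|\lambda|w-|\omega-V_k|\geq1$. For~$b=\epsilon(\lambda)X^*\sigma_1X$, equation~\eqref{radial} gives
\beq \label{barrier}
b'\geq2\,\big(|\lambda|w-|\omega-V_k|\big)\,|X|^2\:,\qquad|b|\leq|X|^2\:.
\eeq
If~$\ell\geq2$, the bracket is at least~$|\omega|/4$ on the fixed interval~$\{w\geq3w_*/4\}$. The solution with~$b(u_1)=|X(u_1)|^2=1$ then has~$|X(u_2)|^2\geq b(u_2)\geq e^{c|\omega|}$. By~\eqref{poly}, $\|T\|$ is exponentially large, and~\eqref{RT} yields~(ii).

For any~$\ell\leq4$, integrating~\eqref{barrier} and using~\eqref{poly} gives
\[ \int_{-\omega^2}^{\omega^2}|X|^2\,du\leq|\omega|^C\,\big(|f_0|^2+|f_\infty|^2\big)\:. \]
Differentiating~\eqref{radial} in~$\omega$, we find~$(F_\infty^{-1}\partial_\omega F_0)'=-iF_\infty^{-1}\sigma_3F_0$. Hence
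\[ \partial_\omega T=(\partial_\omega F_\infty^{-1})F_0\big|_{u=\omega^2}+F_\infty^{-1}\partial_\omega F_0\big|_{u=-\omega^2}-i\int_{-\omega^2}^{\omega^2}F_\infty^{-1}\sigma_3F_0\,du\:. \]
Here~$F_\infty^{-1}=\sigma_3F_\infty^*\sigma_3$, and the columns of~$F_0$ and~$F_\infty$ satisfy~$|f_0|,|f_\infty|\leq\|T\|$. The integral is thus bounded by~$|\omega|^C\|T\|^2$. So are the boundary terms, by the last part of Lemma~\ref{lemmajost}.
\end{proof}

We apply this lemma with~$k=\frac12$. Let~$\Lambda_n=w_*|\lambda_{kn}(0,0)|$ and~$I_n=[\Lambda_n/3,\,8\Lambda_n]$. By~\eqref{lambda} and~$|a|w_*\leq1/2$, for~$|\omega|\in I_n$ the number~$\ell$ differs from~$\Lambda_n/|\omega|$ by at most~$\frac12+o(1)$ as~$n\to\infty$. So for large~$n$ the lemma applies on all of~$\pm I_n$, and
\beq \label{sweep}
\lim_{n\to\infty}|R_{kn}(\pm\Lambda_n/3)|=1\:,\qquad\lim_{n\to\infty}|R_{kn}(\pm8\Lambda_n)|=0\:.
\eeq

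\begin{Lemma} \label{lemmanonconst}
For all~$k$ and~$n$, the real analytic function~$|R_{kn}|^2$ is not constant on any open interval of regular frequencies with~$|\omega|>m$.
\end{Lemma}
\begin{proof}
The map~$X\mapsto\sigma_3\overline X$ reverses the signs of~$\omega,k,e,\lambda$ in~\eqref{radial}, so we may assume~$\omega>m$. Suppose that~$|R_{kn}|\equiv\rho$ on a maximal interval. If the interval is unbounded, then~$\rho=0$ by~\eqref{lambda} and Lemma~\ref{lemmahigh}~(i). If it is bounded, the black hole is extreme and the interval is~$(m,\omega_k)$. This leaves three cases.

{\em Case 1: $\rho=0$, and the black hole is non-extreme or the interval is~$(m,\omega_k)$.} Then~$\lambda_{kn}$ and~$F_0$ are holomorphic in a disc around~$\omega=m$. Since~$T$ is diagonal, $F_\infty e_-$ is proportional to~$F_0e_-$ for~$\omega>m$. We continue this relation along a small half circle in the upper half plane, using~\eqref{sector} with~$\alpha=-i\kappa$. At the end, $\alpha=\sqrt{m^2-\omega^2}>0$. Thus~$F_0e_-$ decays at infinity for some real~$\omega<m$. This is impossible, because its current is~$-1$.

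{\em Case 2: $\rho=0$, the black hole is extreme and the interval is unbounded.} Now~$\kappa,\kappa_0>0$. By~\eqref{sector}, the asymptotics of~$F_0e_-$ at~$y=0$ and of~$F_\infty e_-$ at~$y=\infty$ both hold for~$0\leq\arg y\leq\pi$. These two solutions of~\eqref{extreme} agree up to a phase. The current is also constant on the ray~$\arg y=\pi$. Evaluating it at the two ends of this ray gives~$e^{-2\pi\beta_0}=e^{-2\pi\beta_\infty}$. But~$\beta_0=\beta_\infty$ is equivalent to~$M(\omega-\kappa)+eQ=0$, which holds for at most one~$\omega$.

{\em Case 3: $0<\rho<1$, the black hole is extreme and the interval is~$(m,\omega_k)$.} We consider~\eqref{extreme} on the universal cover of~$\{y\neq0\}$. For~$j\in\Z$, let~$X_j$ be the solution~\eqref{sector} at infinity with~$\alpha=e^{i\pi(1/2-j)}\kappa$. Define~$\zeta_j$ by the condition that~$X_j$ be proportional to~$F_0(\zeta_je_++e_-)$. Up to factors, $X_0=F_\infty e_+$ and~$X_1=F_\infty e_-$. Since~$T\in\mathrm{SU}(1,1)$, it follows that~$\zeta_0\neq0,\infty$ and~$\zeta_1=\rho^2\zeta_0$.

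Continuing~$\omega$ once around~$m$ leaves~$\lambda_{kn}$ and~$F_0$ unchanged and shifts~$j$ by one. Hence~$\zeta_{j+1}=\rho^2\zeta_j$ for all~$j$ and all~$\omega>m$ close to~$m$. The monodromy~$(\mathfrak{m}X)(y)=X(e^{-2\pi i}y)$ has determinant one and maps~$X_j$ to a multiple of~$X_{j+2}$. The induced M\"obius map agrees with~$\zeta\mapsto\rho^4\zeta$ at infinitely many points. In the basis~$F_0$ we thus have~$\mathfrak{m}=\pm\diag(\rho^2,\rho^{-2})$, and
\[ \det\big(F_0e_+,\;\mathfrak{m}F_0e_-\big)=\pm\rho^{-2}\:. \]
On the other hand, $\kappa_0<0$. So the asymptotics of~$F_0e_+$ holds for~$0\leq\arg y\leq\pi$, and that of~$F_0e_-$ for~$-\pi\leq\arg y\leq0$. Letting~$y\to0$ along~$\arg y=\pi$, we find that the determinant equals~$e^{2\pi\beta_0}$. This is a contradiction, because~$\beta_0=2M\omega+eQ$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsig}]
The projections~$P_m^\pm$ vanish on the image of~$\chi_{[-m,m]}(H_m)$, which contains~$\H_m^{\mathrm b}$. For~$|\omega|>m$ they act on the incoming data as projections of rank one in~$\C^2$. By~\eqref{RT}, the scalar product of the corresponding unit vectors has modulus~$|R|$. The sum of the projections thus has the eigenvalues~$1\pm|R|$. This proves~\eqref{mu} and, since~$|R|<1$, the statement on the kernel.

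On the complement of the kernel, $\Sig_m$ is the direct sum of the operators of multiplication by~$\mu^{kn}_\pm$. By Lemma~\ref{lemmanonconst}, these functions are local diffeomorphisms outside a countable closed set. Hence~$\Sig_m$ is equivalent to a countable direct sum of operators of multiplication by the variable on subintervals of~$(-1,1)$. By~\eqref{sweep} and the intermediate value theorem, almost every point of~$(-1,1)$ lies in infinitely many of these intervals.
\end{proof}

\section{The Fermionic Flux Operator} \label{secflux}
Following~\cite{FR}, the {\em fermionic flux operator} is defined by~$(\psi_m|\B_m\phi_m)_m=\mathfrak{B}(\psi_m,\phi_m)$.

\begin{Thm}
The flux operator satisfies
\[ \B_m=\frac12\,\big(P_m^+-P_m^-\big)\qquad\text{and}\qquad\B_m^2=|\Sig_m|-\Sig_m^2\:. \]
It has the same kernel as~$\Sig_m$. On the complement, its spectrum is~$[-\frac12,\frac12]$, purely absolutely continuous and of infinite multiplicity.
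\end{Thm}
\begin{proof}
By~\eqref{rep}, on~$(\H_m^{\mathrm b})^\perp$ we have~$2\pi\la\Omega_m^\pm\psi,\Omega_m^\pm\phi\ra=(\psi|(1-P_m^\pm)\phi)_m$. Inserting this into~\eqref{Bformula} gives the first formula. The second follows because~$|\Sig_m|=\frac12(P_m^++P_m^-)$ and the~$P_m^\pm$ are projections. For~$|\omega|>m$, the matrix representing~$\B_m$ is trace-free, so its eigenvalues are~$\pm\frac12\sqrt{1-|R|^2}$. We conclude as in the proof of Theorem~\ref{thmsig}.
\end{proof}

\section{Generalized Fermionic Projector States} \label{secstates}
Let~$k_m$ be the causal fundamental solution, normalized by~$(k_mg|\psi)_m=\bra g|\psi\ket$ for test sections~$g$ and~$\psi\in\H_m$. Every operator~$D$ on~$\H_m$ with~$0\leq D\leq1$ defines a quasi-free state (see~\cite{araki} and~\cite[Section~6]{hadamard}). Its two-point distributions are
\[ \Lambda^-(g,g')=(k_mg\,|\,D\,k_mg')_m\:,\qquad\Lambda^+(g,g')=(k_mg\,|\,(1-D)\,k_mg')_m\:. \]
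Let~$\Gamma^\pm$ be the set of null covectors~$\xi$ with~$\mp\xi(Z)>0$ for future-directed timelike vectors~$Z$. Thus~$\Gamma^+$ corresponds to positive frequencies. The state is {\em Hadamard} if~$\WF'(\Lambda^\pm)\subset\Gamma^\pm\times\Gamma^\pm$ (see~\cite{SV2, GHW}). The {\em generalized fermionic projector states} are those with~$D=W(\Sig_m)$. The choice~$W=\chi_{(-\infty,0)}$ gives the fermionic projector state.

\begin{Thm} \label{thmhad}
Let~$a^2+Q^2\leq M^2$, $e\in\R$ and~$m>0$, and let~$W:[-1,1]\to[0,1]$ be a Borel function. The state given by~$W(\Sig_m)$ is Hadamard if and only if~$a=0$ and~$W=\chi_{(-\infty,0)}$ Lebesgue almost everywhere. In this case,
\beq \label{hadfamily}
W(\Sig_m)=\chi_{(-\infty,-m)}(H_m)+W(0)\,\chi_{[-m,m]}(H_m)\:.
\eeq
\end{Thm}

The only freedom is thus the occupation number~$W(0)$ of the modes which are too slow to escape. We begin the proof by expressing the Hadamard condition in terms of solutions. This criterion is taken from G\'erard, H\"afner and Wrochna~\cite{GHW}; we include the argument because we need both implications.

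\begin{Lemma} \label{lemmacrit}
The state given by~$D$ is Hadamard if and only if
\[ \WF\big(D^{1/2}\psi\big)\subset\Gamma^-\quad\text{and}\quad\WF\big((1-D)^{1/2}\psi\big)\subset\Gamma^+\qquad\text{for all~$\psi\in\H_m$}\:. \]
\end{Lemma}
\begin{proof}
For~$g$ supported in a small chart, set~$v_g(\xi)=D^{1/2}k_m(e^{i\xi x}g)$. The localized Fourier transforms of~$\Lambda^-$ and of~$D^{1/2}\psi$ are~$(v_g(\xi)|v_{g'}(\xi'))_m$ and~$(v_g(\xi)|\psi)_m$. If the state is Hadamard, then taking~$g=g'$ and~$\xi=\xi'$ shows that~$\|v_g(\xi)\|$ decays rapidly in the directions outside~$\Gamma^-$. This gives the first inclusion, and the second is obtained in the same way.

Conversely, the first inclusion and the uniform boundedness principle give this rapid decay. As~$\|v_{g'}(\xi')\|$ is polynomially bounded, the Schwarz inequality yields~$\WF'(\Lambda^-)\subset(\Gamma^-\cup0)\times(\Gamma^-\cup0)$, and similarly for~$\Lambda^+$. These two wave front sets are disjoint, so both lie in that of the sum~$\Lambda^++\Lambda^-$. The sum is the kernel of~$k_m$, whose wave front set contains no pair with a vanishing entry.
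\end{proof}

The next observation is familiar from the study of ground states~\cite{SV1}.

\begin{Lemma} \label{lemmafreq}
Let~$\psi\in\H_m$. If the frequencies~$\omega$ occurring in~$\psi$ are bounded below, then~$\xi(\partial_t)\leq0$ on~$\WF(\psi)$. If they are bounded above, then~$\xi(\partial_t)\geq0$ there. The same holds with~$k$ and~$\partial_\varphi$ in place of~$\omega$ and~$\partial_t$.
\end{Lemma}
\begin{proof}
Localize with the product of a cutoff~$h(t)$ and a spatial cutoff. By the spectral theorem, the Fourier transform is bounded by~$C\sup_\omega|\hat h(\xi(\partial_t)+\omega)|$, where~$\omega$ runs over the occurring frequencies. If these are bounded below, this decays rapidly in every cone~$\xi(\partial_t)\geq c|\xi|$ with~$c>0$. The opposite case is symmetric. For~$\partial_\varphi$ one uses the Fourier series in~$\varphi$; on the axis there is nothing to prove.
\end{proof}

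\begin{proof}[Proof of Theorem~\ref{thmhad}]
Let~$D=W(\Sig_m)$. Recall that the wave front set of a solution consists of null covectors.

{\em Sufficiency.} If~$W=\chi_{(-\infty,0)}$ almost everywhere, then~\eqref{hadfamily} follows from Theorem~\ref{thmsig}. The frequencies in~$D^{1/2}\psi$ are bounded above, and those in~$(1-D)^{1/2}\psi$ are bounded below. For~$a=0$ the vector~$\partial_t$ is timelike, so Lemmas~\ref{lemmafreq} and~\ref{lemmacrit} give the Hadamard property.

{\em Necessity for~$a=0$.} Assume that the state is Hadamard. Set~$\tilde W=|W-\chi_{(-\infty,0)}|$ away from zero and~$\tilde W(0)=0$. Then
\[ \tilde W(\Sig_m)^{1/2}\psi=D^{1/2}\chi_{(m,\infty)}(H_m)\,\psi+(1-D)^{1/2}\chi_{(-\infty,-m)}(H_m)\,\psi\:. \]
By the two lemmas, each summand has its wave front set in~$\Gamma^+\cap\Gamma^-=\varnothing$. The closed graph theorem shows that~$\tilde W(\Sig_m)^{1/2}$ maps~$\H_m$ continuously to the smooth sections.

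Fix~$k=\frac12$ and a sign~$s$. Let~$X^\omega_n$ be the solution whose incoming data are a unit eigenvector for~$\mu_s^{kn}(\omega)$, chosen measurably in~$\omega$. For~$h\in L^2(\pm I_n)$ and large~$n$, the solution~$\int e^{-i\omega t}h\,X_n^\omega\otimes Y_{kn}\,d\omega$ has the norm~$2\pi\|h\|_{L^2}$. Note that~$Y_{kn}$ and~$\lambda_{kn}$ do not depend on~$\omega$, since~$a=0$. Apply~$\partial_t^N\tilde W(\Sig_m)^{1/2}$ to this solution and evaluate on the sphere~$t=0$, $u=-L$. As~$h$ is arbitrary, duality gives, for every~$N$,
\beq \label{trace}
\int_{\pm I_n}\omega^{2N}\,\tilde W\big(\mu_s^{kn}(\omega)\big)\,|X_n^\omega(-L)|^2\,d\omega\leq C_N\qquad\text{uniformly in~$n$}\:.
\eeq

Suppose that~$\tilde W$ does not vanish almost everywhere. Then there are~$\varepsilon>0$, a compact set~$E\subset[\varepsilon,1-\varepsilon]$ of positive measure and a choice of the two signs such that~$\tilde W(\pm\frac12(1+s\rho))\geq\varepsilon$ for all~$\rho\in E$. Let~$E_n$ be the set of~$\omega\in\pm I_n$ with~$|R_{kn}(\omega)|\in E$. By~\eqref{sweep}, $|R_{kn}|$ maps~$E_n$ onto~$E$ for large~$n$. On~$E_n$, the norm~$\|T\|$ is bounded uniformly in~$n$ by~\eqref{RT}. Lemma~\ref{lemmahigh}~(iii) gives~$|\partial_\omega R_{kn}|\leq\Lambda_n^C$ there. Hence the Lebesgue measures satisfy~$|E_n|\geq\Lambda_n^{-C}|E|$.

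Moreover, $1=|f_0^-|^2+|f_\infty^+|^2\leq(1+\|T\|^2)|f_0|^2$. Again by Lemma~\ref{lemmahigh}~(iii), we get~$|X_n^\omega(-L)|\geq c>0$ on~$E_n$. The left side of~\eqref{trace} is thus at least~$c_N\Lambda_n^{2N-C}$. For~$2N>C$ this is a contradiction.

{\em Non-existence for~$a\neq0$.} Let~$\Pi_\pm$ be the projection onto the vectors in the kernel of~$\Sig_m$ which involve only modes with~$\pm ka>0$. By Lemma~\ref{lemmafreq}, on~$\WF(\Pi_\pm\psi)$ we have~$\xi(\partial_t)=0$ and~$\pm a\,\xi(\partial_\varphi)\leq0$. The vector field~$(r^2+a^2)\partial_t+a\partial_\varphi$ is future-directed and timelike on all of~$\scrM$. Therefore~$\WF(\Pi_\pm\psi)\subset\Gamma^\pm$.

Assume that the state is Hadamard. By Lemma~\ref{lemmacrit}, the solutions
\[ D^{1/2}\Pi_+\psi=\sqrt{W(0)}\;\Pi_+\psi\qquad\text{and}\qquad(1-D)^{1/2}\Pi_-\psi=\sqrt{1-W(0)}\;\Pi_-\psi \]
are smooth. So at least one of the two projections, which we call~$\Pi$, has only smooth solutions in its image. By the closed graph theorem, $\partial_\varphi\Pi$ is bounded from~$\H_m$ to~$L^2(K)$ for every compact set~$K=[u',u'']\times S^2$ in the surface~$t=0$. This means that
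\beq \label{small}
\|\Pi\Psi\|_{L^2(K)}\leq\frac{C_K}{|k|}\,\|\Psi\|\qquad\text{for all~$\Psi$ in the mode~$k$}\:.
\eeq

We contradict~\eqref{small} with waves of nearly zero frequency close to the horizon. Choose~$u_0$ such that~$\sqrt\Delta\leq|a|/4$ for~$u\leq u_0$. For~$k$ of the sign belonging to~$\Pi$, use~\eqref{lambda} to pick an eigenvalue~$\lambda=\lambda_{kn}(0,m)$ with~$|\lambda|\leq|k|+\frac12+|a|m$. Let~$X$ solve~\eqref{radial} with~$\omega=0$ and~$|X(u_0)|=1$. Here
\[ z=\frac{\sqrt\Delta\;(\lambda,\,mr)}{ka+eQr}\:. \]
For large~$|k|$ we have~$|z|\leq1/2$ on~$(-\infty,u_0]$, and the total variation of~$z$ there is bounded uniformly in~$k$. By~\eqref{adiabatic}, $C^{-1}\leq|X|\leq C$ on this half line. For~$\eta\in C_0^\infty((-\infty,u_0))$, the vector~$\Psi_k=\eta X\otimes Y^0_{kn}$ satisfies
\[ H_m\Psi_k=iG^{-1}\big(\eta'\,\sigma_3X\otimes Y^0_{kn}\big)\:. \]
Fix~$\eta$ with~$\|\eta'\|_{L^2}/\|\eta\|_{L^2}$ so small that~$\|H_m\Psi_k\|\leq\frac m2\|\Psi_k\|$ for all large~$|k|$. By the spectral theorem,
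\[ (\Psi_k|\Pi\Psi_k)_m=\|\chi_{[-m,m]}(H_m)\Psi_k\|^2\geq\tfrac34\,\|\Psi_k\|^2\:. \]
But all~$\Psi_k$ are supported in one compact set, so~\eqref{small} bounds the left side by~$C\|\Psi_k\|^2/|k|$. Letting~$|k|\to\infty$ gives a contradiction.
\end{proof}

For a rotating black hole, the sufficiency argument still shows that the states~\eqref{hadfamily} are Hadamard in the region where~$\partial_t$ is timelike. Their failure is caused by the ergoregion.

\end{document}
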